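\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{a4wide,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Lp}{\mathbb L^p}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diver}{\operatorname{div}}

\begin{document}
\title[Stochastic Burgers equation with critical data]
{Multidimensional stochastic Burgers equation with critical data and rough forcing}
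\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the stochastic Burgers equation on $\T^d$ and on $\R^d$, $d\ge2$, is
globally well posed in $L^p$ for all $d\le p<\infty$, with any force in
$L^2(0,T;H^{-1,p})$ and any noise coefficient in $L^2(0,T;\gamma(H,L^p))$. Neither
smallness nor gradient structure is required. For $p=d$ the hypotheses are scale
invariant, and for $p<d$ the problem is ill posed. The solutions need not be bounded,
and the maximum principle is replaced by an estimate for the ground state of a
Schr\"odinger operator built from the solution. We also obtain a bound on $\R^d$ which
is uniform in the viscosity, and global solutions on $\T^d$ for noise of infinite trace.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the global solvability of the system
\begin{equation}\label{eq:B}
\left\{\begin{array}{ll}
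du=\big(\nu\Delta u-(u\cdot\nabla)u+f\big)\,dt+g\,dW,& t\in(0,T],\ x\in\cO,\\
u(0,x)=u_0(x),& x\in\cO,
\end{array}\right.
\end{equation}
where $\cO$ is $\T^d$ or $\R^d$, $d\ge2$, $\nu>0$, and $W$ is a cylindrical Wiener
process on a separable Hilbert space $H$. The data $u_0$, $f$, $g$ are general vector
fields. We ask how little regularity they can have if the solution is to exist for all
times in $L^p$.

In one dimension the nonlinearity drops out of the energy balance and the stochastic
theory is classical, see Da Prato, Debussche and Temam \cite{DDT}. For gradient data the
Hopf--Cole transformation makes the equation linear. Neither tool is available for
\eqref{eq:B}, and its global theory has relied on the maximum principle since the work
of Kiselev and Ladyzhenskaya \cite{KL}.

The closest earlier result is due to Brze\'zniak, Goldys and Neklyudov
\cite[Theorems 4.1 and 4.3]{BGN}. They formulate the problem for $u_0\in L^p$, with $f$
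taking values in $H^{-1,p}$ and $g$ in $\gamma(H,L^p)$. They prove global existence and
uniqueness when $p>d$ and, in addition,
\begin{equation}\label{eq:BGN}
f\in L^{2p}\big(\Omega\times(0,T);H^{3,2p}\big),\qquad
g\in L^{2p}\big(\Omega\times(0,T);\gamma(H,H^{4,2p})\big).
\end{equation}
Later, Unterberger \cite{U} treated bounded smooth data on $\R^d$, and Pooley and
Robinson \cite{PR} solved the unforced equation in the critical space $H^{1/2}(\T^3)$.
Dong, Guo, Wu and Zhou \cite{DGWZ} considered linear multiplicative noise. For noise of
that type Brze\'zniak, Dong, Zhang and Zhou \cite{BDZZ} have recently allowed randomized
data in $L^2(\T^3)$ and a force in $L^2(0,T;H^\delta)$, $\delta>3/2$. In all these
works the force is bounded in space and the solution is bounded at positive times. For
rough noise, a local theory in critical spaces, which covers Burgers nonlinearities in
divergence form, has been developed by Agresti, Germ and Veraar \cite{AGV}.

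Our main result, Theorem \ref{thm:main}, removes \eqref{eq:BGN} altogether and includes
the endpoint $p=d$. It gives global existence, uniqueness and continuous dependence
whenever $d\le p<\infty$ and, almost surely,
\[
u_0\in L^p,\qquad f\in L^1(0,T;L^p)+L^2(0,T;H^{-1,p}),\qquad
g\in L^2(0,T;\gamma(H,L^p)).
\]
Thus four derivatives are saved in both $f$ and $g$. As far as we know, the result is
new even for $g=0$. For $p=d=2$ it shows that the Burgers system is globally well posed
for the same data as the two dimensional Navier--Stokes equations, although it has no
energy identity. Proposition \ref{prop:ill} shows that the range of $p$ is optimal.

There are two further results. In \cite{BGN} a bound on $\R^d$ which is uniform in $\nu$
is derived from a Beale--Kato--Majda condition on the solution. In Proposition
\ref{prop:nu} we obtain such a bound from hypotheses on the data alone. In Theorem
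\ref{thm:rough} we construct global solutions on $\T^d$ for noise of infinite trace, up
to the regularity at which $(u\cdot\nabla)u$ ceases to be a classical product.
Multiplicative noise is not considered here.

Under our hypotheses even the solution of the linear equation may be unbounded. In place
of $\|u\|_\infty^2$ we therefore use the least constant $N$ such that
$|u|^2\le N(\lambda-\Delta)$ as quadratic forms. Differentiating $N$ along the flow with
the help of the ground state, one finds that it cannot increase while it is small. It
can be made small by taking $\lambda$ large. To accommodate the noise and the endpoint,
we pass to the infimal convolution of $N$ with $\|\cdot\|_p^2$. The resulting estimate,
Proposition \ref{prop:key}, is uniform in $\lambda$. Hence the time for which it
controls the solution depends on the forcing only, and not on the initial condition.

Several ingredients are borrowed. The quantity $N$ is the squared multiplier norm
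familiar from the Navier--Stokes theory \cite{LR}. The computation with the logarithm of
the ground state is of the same kind as Perelman's monotonicity formula for the lowest
eigenvalue \cite{P} and the classical formula for the dissipation of Fisher information.
Splitting the solution into two parts measured in different norms goes back to
Calder\'on \cite{C}. We have not seen these ideas combined for the Burgers system.

\section{The setting and some preliminary estimates}

Let $\T^d=\R^d/\mathbb Z^d$ and $\Lp=L^p(\cO;\R^d)$. In Sections 2--4 we assume that
$2\le d\le p<\infty$, and constants $C$ depend only on $d$ and $p$ unless we say
otherwise. We write $\|\cdot\|_r$ for the $L^r$ norm, $\lb\cdot,\cdot\rb$ for the
$L^2$ pairing, and $p'=p/(p-1)$. The filtered probability space satisfies the usual
conditions. The space $\gamma(H,\Lp)$ of $\gamma$-radonifying operators has the norm
$\|g\|_\gamma^2=\E\|\sum_k\gamma_kge_k\|_p^2$, where $(e_k)$ is an orthonormal basis of
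$H$ and the $\gamma_k$ are independent standard Gaussian variables.

\begin{definition}
Admissible data $\dd=(u_0,f_0,F,g)$ consist of an $\mathcal F_0$-measurable
$u_0\in\Lp$ and progressively measurable processes $f_0$, $F$, $g$ with values in $\Lp$,
$L^p(\cO;\R^{d\times d})$ and $\gamma(H,\Lp)$, such that almost surely
\[
[\dd]:=\|u_0\|_p+\int_0^T\|f_0\|_p\,dt+\Big(\int_0^T\|F\|_p^2\,dt\Big)^{1/2}
+\Big(\int_0^T\|g\|_\gamma^2\,dt\Big)^{1/2}<\infty .
\]
The corresponding force is $f=f_0+\diver F$.
\end{definition}

Every $f\in L^2(0,T;H^{-1,p})$ is of this form, with $f_0=(1-\Delta)^{-1}f$ and
$F=-\nabla f_0$. On $\R^d$ with $p=d$, all four norms are invariant under the scaling
$u\mapsto\ell u(\ell^2t,\ell x)$ of the equation.

\begin{definition}\label{def:sol}
A solution of \eqref{eq:B} is an adapted process $u$ with paths in
\[
\mathcal X=C([0,T];\Lp)\cap L^{p+2}((0,T)\times\cO)\cap L^2(0,T;H^1_\loc)
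\]
such that for every $\varphi\in C_c^\infty(\cO;\R^d)$, almost surely for all $t$,
\[
\lb u(t)-u_0,\varphi\rb=\int_0^t\big(\lb f_0-(u\cdot\nabla)u,\varphi\rb
-\lb\nu\nabla u+F,\nabla\varphi\rb\big)\,ds+\int_0^t\lb\varphi,g\,dW\rb .
\]
\end{definition}

The substitution $u(t,x)=\nu\tilde u(\nu t,x)$ reduces the problem to $\nu=1$. We take
$\nu=1$ everywhere except in Proposition \ref{prop:nu}.

For $u\neq0$ put
\[
Ju=\|u\|_p^{2-p}|u|^{p-2}u,\qquad D(u)=\|u\|_p^{2-p}\int|u|^{p-2}|\nabla u|^2 ,
\]
and let $J0=0$, $D(0)=0$. The function $\|u\|_p^2$ is $C^1$ on $\Lp$ with derivative
$2Ju$. Moreover $\|Ju\|_{p'}=\|u\|_p$ and
\begin{equation}\label{eq:smooth}
\|u+y\|_p^2\le\|u\|_p^2+2\lb Ju,y\rb+(p-1)\|y\|_p^2 .
\end{equation}
For $u\in W^{1,p}$, the chain rule and H\"older's inequality give
\begin{equation}\label{eq:J}
\begin{gathered}
\lb\nabla Ju,\nabla u\rb\ge D(u),\qquad \|\nabla Ju\|_{p'}\le(p-1)D(u)^{1/2},\\
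\|u\|_p^{2-p}\big\|\nabla|u|^{p/2}\big\|_2^2\le\tfrac{p^2}4D(u).
\end{gathered}
\end{equation}
Since $p\ge d$, we have the Gagliardo--Nirenberg inequality
$\|\psi\|_{2+4/p}^{2+4/p}\le C\|\psi\|_2^{4/p}\|\psi\|_{H^1}^2$. With $\psi=|u|^{p/2}$
it becomes
\begin{equation}\label{eq:GN}
\|u\|_{p+2}^{p+2}\le C\|u\|_p^p\big(D(u)+\|u\|_p^2\big).
\end{equation}
Combined with the inequalities of H\"older and Young it gives, for every $\theta>0$,
\begin{equation}\label{eq:form}
\int|u|^2|\psi|^2\le\theta\|\psi\|_{H^1}^2+C_\theta\|u\|_{p+2}^{p+2}\|\psi\|_2^2 .
\end{equation}

We call the data \emph{regular} if $u_0$, $f_0$, $F$, $g$ take finitely many values, the
three processes are adapted step processes on a deterministic partition, the values of
$u_0,f_0,F$ lie in $C_c^\infty$, and those of $g$ are finite rank operators with range
in $C_c^\infty$. By the usual approximation of progressively measurable processes, for
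every admissible $\dd$ there are regular $\dd^n$ with $[\dd^n-\dd]\to0$ in probability.
For regular data the maximum principle applies as in \cite{KL,BGN}.

\begin{lemma}\label{lem:reg}
For regular data there is a solution with paths in $C([0,T];W^{k,p})$ for every $k$.
\end{lemma}

\begin{proof}
The solution $z$ of $dz=(\Delta z+f)\,dt+g\,dW$, $z(0)=0$, is continuous in every
$W^{k,p}$. For $k\ge4$ the contraction principle in $W^{k,p}$ gives an adapted local
solution $y=u-z$ of
\begin{equation}\label{eq:y}
\partial_ty=\Delta y-(u\cdot\nabla)y-(u\cdot\nabla)z,\qquad y(0)=u_0 .
\end{equation}
It persists as long as its $W^{k,p}$ norm is bounded. The maximum principle, applied to
$e\cdot y$ for unit vectors $e$, gives
\begin{equation}\label{eq:max}
\|y(t)\|_\infty\le\|u_0\|_\infty
+\int_0^t\big(\|y\|_\infty+\|z\|_\infty\big)\|\nabla z\|_\infty\,ds ,
\end{equation}
so $u$ stays bounded. By the Gagliardo--Nirenberg inequalities,
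$\|(u\cdot\nabla)u\|_{W^{k-1,p}}\le C_k\|u\|_\infty\|u\|_{W^{k,p}}$. Duhamel's formula
and Gronwall's lemma with the kernel $(t-s)^{-1/2}$ now bound $\|y\|_{W^{k,p}}$.
\end{proof}

Our functionals need not be $C^2$, so we use a one-sided form of It\^o's formula.

\begin{lemma}\label{lem:ito}
Let $\Psi\in C^1(\Lp)$ satisfy $\Psi(u+y)\le\Psi(u)+\lb\Psi'(u),y\rb+L\|y\|_p^2$ for all
$u,y$. Let $du=b\,dt+g\,dW$ in $\Lp$, where $g$ is regular and $b\in L^1(0,T;\Lp)$ a.s.
Then almost surely, for all $s\le t$,
\[
\Psi(u(t))\le\Psi(u(s))+\int_s^t\big(\lb\Psi'(u),b\rb+L\|g\|_\gamma^2\big)\,dr
+M(t)-M(s).
\]
Here $M=\int_0^\cdot\lb\Psi'(u),g\,dW\rb$, and
$d\lb M\rb\le\|\Psi'(u)\|_{p'}^2\|g\|_\gamma^2\,dt$.
\end{lemma}

\begin{proof}
Fix $s<t$ and sum the assumed inequality over a partition of $[s,t]$ which contains the
jump times of $g$. Let the mesh tend to zero. Since $\Psi'(u)$ is continuous and
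adapted, the linear terms converge in probability to the two integrals containing
$\Psi'(u)$. The sum of the squared norms of the increments converges in probability to
$\int_s^t\|g\|_\gamma^2\,dr$. Indeed, the drift does not contribute, and the weak law of
large numbers applies, conditionally, on each interval where $g$ is constant. The claim
follows for rational $s,t$, and for all $s,t$ by continuity.
\end{proof}

For $\kappa>0$ let $\Psi_\kappa(u)=\log(1+\kappa^{-2}\|u\|_p^2)$. By \eqref{eq:smooth}
and the concavity of the logarithm, Lemma \ref{lem:ito} applies to $\Psi_\kappa$ with
$L=(p-1)\kappa^{-2}$. Also $\Psi_\kappa'(u)=2Ju/(\kappa^2+\|u\|_p^2)$ has norm at most
$\kappa^{-1}$.

\begin{lemma}\label{lem:energy}
Let $u$, $\tilde u$ be the solutions from Lemma \ref{lem:reg} for two sets of regular
data. Denote the differences of the forcing terms by $\hat f_0,\hat F,\hat g$, and put
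\[
\delta=u-\tilde u,\qquad
\Gamma=\|\delta\|_p^{2-p}\int(|u|^2+|\tilde u|^2)|\delta|^p ,
\]
with $\Gamma=0$ if $\delta=0$. There is a continuous local martingale $M$, with $M(0)=0$
and $d\lb M\rb\le\kappa^{-2}\|\hat g\|_\gamma^2\,dt$, such that for $s\le t$
\begin{multline*}
\Psi_\kappa(\delta(t))+\int_s^t\frac{D(\delta)-C_0\Gamma}{\kappa^2+\|\delta\|_p^2}\,dr\\
\le\Psi_\kappa(\delta(s))+C\int_s^t\Big(\frac{\|\hat f_0\|_p}{\kappa}
+\frac{\|\hat F\|_p^2+\|\hat g\|_\gamma^2}{\kappa^2}\Big)dr+M(t)-M(s).
\end{multline*}
The constant $C_0$ depends only on $d$ and $p$.
\end{lemma}

\begin{proof}
The difference of the nonlinear terms is
$(u\cdot\nabla)\delta+(\delta\cdot\nabla)\tilde u$. Pair it with $J\delta$ and move the
derivative off $\tilde u$. The result is bounded in absolute value by
\[
C\|\delta\|_p^{2-p}\int(|u|+|\tilde u|)|\delta|^{p-1}|\nabla\delta|
\le C\,\Gamma^{1/2}D(\delta)^{1/2}.
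\]
By \eqref{eq:J} and Young's inequality, the drift of $\delta$ paired with $2J\delta$ is
therefore at most $-D(\delta)+C_0\Gamma+2\|\delta\|_p\|\hat f_0\|_p+C\|\hat F\|_p^2$.
Now apply Lemma \ref{lem:ito}.
\end{proof}

\section{A Lyapunov functional for the Burgers equation}

This section is deterministic. For $\lambda\ge1$ and $u,v\in\Lp$ define
\begin{align*}
N_\lambda(v)&=\sup\Big\{\int|v|^2\phi^2:\ \phi\in H^1(\cO;\R),\
\|\nabla\phi\|_2^2+\lambda\|\phi\|_2^2\le1\Big\}\in[0,\infty],\\
V_\lambda(u)&=\inf\big\{N_\lambda(v)+\|w\|_p^2:\ u=v+w,\ v,w\in\Lp\big\}.
\end{align*}
Clearly $V_\lambda(u)\le\|u\|_p^2$. The function $N_\lambda$ is convex, and it is lower
semicontinuous by Fatou's lemma. The function $\|w\|_p^2$ is strictly convex and
coercive. Hence the infimum is attained at a unique pair $(v,w)$, which we call the
\emph{optimal splitting} of $u$. We write $\mu_\lambda(u)=Jw$.

\begin{lemma}\label{lem:V}
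\begin{enumerate}
\item[(i)] $V_\lambda$ is $C^1$ on $\Lp$, $V_\lambda'=2\mu_\lambda$,
$\|\mu_\lambda(u)\|_{p'}^2\le V_\lambda(u)$, and
\[
V_\lambda(u+y)\le V_\lambda(u)+2\lb\mu_\lambda(u),y\rb+(p-1)\|y\|_p^2 .
\]
\item[(ii)] As $\lambda\to\infty$, $V_\lambda\to0$ uniformly on compact subsets of $\Lp$,
and uniformly on subsets of $\Lp$ which are bounded in $L^{p+2}$.
\item[(iii)] For $0\ne u\in W^{3,p}$,
\[
\|u\|_p^{2-p}\|u\|_{p+2}^{p+2}\le CV_\lambda(u)\big(D(u)+\lambda\|u\|_p^2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The upper bound follows from \eqref{eq:smooth} and the splitting $u+y=v+(w+y)$.
Since $V_\lambda$ is convex, $V_\lambda(u+y)\ge2V_\lambda(u)-V_\lambda(u-y)$, which gives
a matching lower bound. So $V_\lambda$ is Fr\'echet differentiable, and an everywhere
Fr\'echet differentiable convex function is $C^1$. Finally
$\|\mu_\lambda(u)\|_{p'}=\|w\|_p$.

(ii) For $v\in C_c^\infty$ we have
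$V_\lambda(u)\le\lambda^{-1}\|v\|_\infty^2+\|u-v\|_p^2$. This proves the first claim.
For the second, \eqref{eq:form} gives
$V_\lambda(u)\le N_\lambda(u)\le\theta+C_\theta\lambda^{-1}\|u\|_{p+2}^{p+2}$.

(iii) Let $(v,w)$ be the optimal splitting. If $p>2$, then $H^1\subset L^{2p/(p-2)}$.
With $\psi=|u|^{p/2}$ we get
\[
\int|u|^{p+2}\le2\int(|v|^2+|w|^2)\psi^2
\le C\big(N_\lambda(v)+\|w\|_p^2\big)\big(\|\nabla\psi\|_2^2+\lambda\|\psi\|_2^2\big),
\]
and \eqref{eq:J} completes the proof. If $p=d=2$, tile $\cO$ by squares $Q$ of side
$\ell=1/\lceil\sqrt\lambda\,\rceil$. Testing $N_\lambda(v)$ with
$(1-\operatorname{dist}(\cdot,Q)/\ell)_+$ shows that $\int_Q|u|^2\le CV_\lambda(u)$.
It remains to sum over $Q$ Ladyzhenskaya's inequality
\[
\int_Q|u|^4\le C\int_Q|u|^2\int_Q\big(|\nabla u|^2+\ell^{-2}|u|^2\big).\qedhere
\]
\end{proof}

The next lemma gives a second expression for $\mu_\lambda(u)$.

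\begin{lemma}\label{lem:split}
Let $(v,w)$ be the optimal splitting of $0\neq u\in C_c^\infty$, and let
$N=N_\lambda(v)$. Then $v$ and $w$ are nonzero elements of $C_c^1$. There is a strictly
positive $\phi\in H^1$, belonging to $W^{3,r}_\loc$ for all $r<\infty$, such that
\begin{gather}
\|\nabla\phi\|_2^2+\lambda\|\phi\|_2^2=1,\qquad \int|v|^2\phi^2=N,\qquad
N(\lambda-\Delta)\phi=|v|^2\phi,\label{eq:ground}\\
\mu_\lambda(u)=Jw=\phi^2v .\label{eq:mu}
\end{gather}
The first and second derivatives of $\log\phi$ are bounded.
\end{lemma}

\begin{proof}
Replacing $w(x)$ by its nearest point on the segment $[0,u(x)]$ increases neither
$|w(x)|$ nor $|u(x)-w(x)|$. By uniqueness, $w(x)$ already lies on this segment. Thus $v$
and $w$ are bounded and compactly supported. Neither vanishes identically, since the
minimum of $s^2N_\lambda(u)+(1-s)^2\|u\|_p^2$ on $[0,1]$ is not attained at an endpoint.

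By Rellich's theorem, the supremum defining $N$ is attained. The maximizers are the
normalized solutions of the equation in \eqref{eq:ground}. If $\phi$ is a maximizer,
then so is $|\phi|$, and $|\phi|>0$ because $(\lambda-\Delta)^{-1}$ has a positive
kernel. By elliptic regularity maximizers lie in $W^{2,r}_\loc$ for all $r<\infty$, and
hence in $C^1$. So each has a fixed sign, no two are orthogonal in $L^2$, and there is
exactly one positive maximizer $\phi$.

Let $y\in C_c^\infty$, and let $\phi_s$ be the positive maximizer for $v+sy$, with $|s|$
small. By compactness and uniqueness, $\phi_s\to\phi$ in $L^2_\loc$ as $s\to0$. Hence
\[
N_\lambda(v+sy)=\int|v+sy|^2\phi_s^2\le N+2s\lb\phi^2v,y\rb+o(s).
\]
Comparing the splittings $(v,w)$ and $(v+sy,w-sy)$, we find that
$2s\lb\phi^2v-Jw,y\rb\ge o(s)$ for both signs of $s$. This proves \eqref{eq:mu}.

We may rewrite \eqref{eq:mu} as $w+b|w|^{p-2}w=u$, where $b=\|w\|_p^{2-p}\phi^{-2}$ is
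positive and $C^1$. The map $\xi\mapsto\xi+b|\xi|^{p-2}\xi$ is a $C^1$ bijection of
$\R^d$ whose derivative is at least the identity. By the implicit function theorem $w$,
and hence $v$, is $C^1$. Now \eqref{eq:ground} gives
$\phi\in W^{3,r}_\loc\subset C^2$ for large $r$. So the first two derivatives of
$\log\phi$ are locally bounded. Outside the support of $u$, $\phi$ is a positive
solution of $\Delta\phi=\lambda\phi$. Harnack's inequality and interior estimates
therefore bound these derivatives near infinity as well.
\end{proof}

We come to the central estimate. Its constants do not depend on $\lambda$.

\begin{proposition}\label{prop:key}
There is $\eps_0=\eps_0(d,p)\in(0,\frac12)$ with the following property. If
$\lambda\ge1$, $u\in W^{3,p}$, $F\in W^{1,p}$ and $V_\lambda(u)\le\eps_0$, then
\begin{equation}\label{eq:key}
\big\lb\mu_\lambda(u),\,\Delta u-(u\cdot\nabla)u+\diver F\big\rb
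\le1+\tfrac12(p-1)^2\|F\|_p^2 .
\end{equation}
\end{proposition}

\begin{proof}
The left side is continuous in $u\in W^{3,p}$ by Lemma \ref{lem:V}(i). So it is enough
to consider $0\ne u\in C_c^\infty$ with $V:=V_\lambda(u)\le2\eps_0\le1$. In the notation
of Lemma \ref{lem:split}, put
\[
\rho=\phi^2,\qquad h=\log\phi,\qquad c=\|w\|_p^{2-p},\qquad
\mu=\rho v=c|w|^{p-2}w,
\]
and
\[
X=\int\rho|\nabla v|^2,\qquad Y=\int\rho|\nabla^2h|^2,\qquad S=1+X+NY+D(w).
\]
Recall that $V=N+\|w\|_p^2$. All integrations by parts below are justified by cutting
off at infinity, since $\rho\in L^1$ and $\nabla h$, $\nabla^2h$ are bounded.

\emph{Step 1: the viscous term.} By \eqref{eq:ground},
$|v|^2=N(\lambda-\Delta h-|\nabla h|^2)$. Differentiating and using
$\nabla\rho=2\rho\nabla h$, we get $\rho\nabla|v|^2=-N\diver(\rho\nabla^2h)$. Hence
\begin{equation}\label{eq:id}
\int\rho\,b\cdot\nabla|v|^2=N\int\rho\,\nabla b:\nabla^2h
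\qquad\text{for }b=v\text{ and for }b=\nabla h .
\end{equation}
The second choice gives
$\lb\nabla\mu,\nabla v\rb=X+\int\rho\,\nabla h\cdot\nabla|v|^2=X+NY$. By \eqref{eq:J},
$\lb\nabla\mu,\nabla w\rb\ge D(w)$. Therefore
\begin{equation}\label{eq:visc}
\lb\mu,\Delta u\rb\le1-S .
\end{equation}

\emph{Step 2: a bound for $w$.} We claim that
\begin{equation}\label{eq:w}
\lambda\|w\|_p^4\le CS .
\end{equation}
Since $\|\phi\|_2\le\lambda^{-1/2}$ and $\|v\phi\|_2^2=N\le1$, we have
\[
\|\mu\|_1\le\lambda^{-1/2},\qquad
\|\nabla\mu\|_1\le\lambda^{-1/2}X^{1/2}+2N^{1/2}\|\nabla\phi\|_2 .
\]
Moreover
\[
N\|\nabla\phi\|_2^2=N\int\rho|\nabla h|^2=-\frac N2\int\rho\,\Delta h
\le CN\lambda^{-1/2}Y^{1/2}\le C(S/\lambda)^{1/2}.
\]
As $p\ge d$, the space $W^{1,1}$ embeds in $L^{p'}$. Thus
\[
\|w\|_p=\|\mu\|_{p'}\le C(S/\lambda)^{1/2}+C(S/\lambda)^{1/4}.
\]
This proves \eqref{eq:w} if $S\le\lambda$. If $S>\lambda$, then \eqref{eq:w} follows
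from $\|w\|_p\le1$.

\emph{Step 3: the nonlinear term.} Write
$(u\cdot\nabla)u=(v\cdot\nabla)v+(w\cdot\nabla)v+(u\cdot\nabla)w$. By \eqref{eq:id} with
$b=v$,
\[
|\lb\mu,(v\cdot\nabla)v\rb|=\frac N2\Big|\int\rho\,\nabla v:\nabla^2h\Big|
\le N^{1/2}S .
\]
Next, $\lb\mu,(u\cdot\nabla)w\rb=-\frac cp\int|w|^p\diver u$ and $c|w|^p=|\mu||w|$.
Hence the other two terms contribute at most
\[
C\int|\mu||w||\nabla v|+C\int|\mu||w||\nabla w|
\le CX^{1/2}Q^{1/2}+CD(w)^{1/2}E^{1/2},
\]
where
\[
Q=\int\rho|v|^2|w|^2=c\int|v||w|^{p+1},\qquad E=c\int|w|^{p+2}.
\]
By \eqref{eq:GN}, $E\le C\|w\|_p^2S$. To estimate $Q$, use the Cauchy--Schwarz
inequality, then the definition of $N$ with the test function $|w|^{p/2}$, and then
\eqref{eq:w}:
\[
Q^2\le E\cdot c\int|v|^2|w|^p
\le C\|w\|_p^2S\cdot N\big(D(w)+\lambda\|w\|_p^2\big)\le CNS^2 .
\]
Altogether $|\lb\mu,(u\cdot\nabla)u\rb|\le CV^{1/4}S$. This is at most $S/2$ if $\eps_0$
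is small enough.

Finally, \eqref{eq:J} gives
\[
|\lb\mu,\diver F\rb|\le(p-1)D(w)^{1/2}\|F\|_p\le\tfrac12S+\tfrac12(p-1)^2\|F\|_p^2 .
\]
Adding the last two bounds to \eqref{eq:visc} we obtain \eqref{eq:key}.
\end{proof}

\begin{remark}
The mechanism is easiest to see with $N_\lambda$ in place of $V_\lambda$. For the
unforced equation, \eqref{eq:id} with $v=u$ formally gives
$\frac12\frac{d}{dt}N\le-X-NY+\frac N2\sqrt{XY}$, and the right side is nonpositive if
$N\le16$. We do not use this computation.
\end{remark}

\section{Global well-posedness of the stochastic Burgers equation}

\begin{theorem}\label{thm:main}
Let $\cO=\T^d$ or $\cO=\R^d$, and let $2\le d\le p<\infty$, $\nu>0$, $T>0$. For all
admissible data $\dd$, equation \eqref{eq:B} has a solution on $[0,T]$ in the sense of
Definition \ref{def:sol}. It is unique up to indistinguishability. If $\dd^n$ are
admissible and $[\dd^n-\dd]\to0$ in probability, then the corresponding solutions
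converge to it in probability in $\mathcal X$.
\end{theorem}

\begin{proof}
Take regular data $\dd^n$ with $[\dd^n-\dd]\to0$ in probability. Let $u^n$ be the
solutions from Lemma \ref{lem:reg}, and put
\[
A_n(t)=t+\int_0^t\big(\|f_0^n\|_p+\|F^n\|_p^2+\|g^n\|_\gamma^2\big)\,ds .
\]

\emph{Step 1: two inequalities.} Decrease $\eps_0$ so that, by Lemma \ref{lem:V}(iii),
$V_\lambda(u)\le\eps_0$ implies
\[
C_0\|u\|_p^{2-p}\|u\|_{p+2}^{p+2}\le\tfrac12\big(D(u)+\lambda\|u\|_p^2\big).
\]
Define
\[
M_n^\lambda=2\int_0^\cdot\mathbf 1_{\{V_\lambda(u^n)\le\eps_0\}}
\lb\mu_\lambda(u^n),g^n\,dW\rb ,
\]
so that $d\lb M_n^\lambda\rb\le4\,dA_n$. For fixed $\lambda$, the next two inequalities
hold almost surely for all intervals $[s,t]$ on which $V_\lambda(u^n)\le\eps_0$. By
Lemmas \ref{lem:ito} and \ref{lem:V}(i) and Proposition \ref{prop:key},
\begin{equation}\label{eq:I1}
V_\lambda(u^n(t))\le V_\lambda(u^n(s))+C_1\big(A_n(t)-A_n(s)\big)
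+M_n^\lambda(t)-M_n^\lambda(s),
\end{equation}
where $C_1=C_1(p)$. The indicator is harmless here, because a continuous local
martingale is constant on every interval on which its quadratic variation is constant.
By Lemma \ref{lem:energy} with $\tilde u=0$ and $\kappa=1$,
\begin{equation}\label{eq:I2}
\Psi_1(u^n(t))+\frac12\int_s^t\frac{D(u^n)\,dr}{1+\|u^n\|_p^2}
\le\Psi_1(u^n(s))+C\lambda A_n(T)+2\sup_{[0,T]}|M_n| ,
\end{equation}
where $M_n$ does not depend on $\lambda$ and $\lb M_n\rb\le A_n$.

\emph{Step 2: the a priori bound.} We show that
\begin{equation}\label{eq:apriori}
\sup_{t\le T}\|u^n(t)\|_p+\int_0^T\|u^n\|_{p+2}^{p+2}\,dt
\quad\text{is bounded in probability.}
\end{equation}
Fix $\alpha>0$. All constants chosen in this step are deterministic and independent of
$n$. The pairs $(u_0^n,A_n)$ converge in probability in $\Lp\times C([0,T])$, so their
laws are tight. Choose $K$ such that, with probability at least $1-\alpha$,
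\begin{equation}\label{eq:E1}
\|u_0^n\|_p+A_n(T)+\sup_{[0,T]}|M_n|\le K .
\end{equation}
Let $0<\eta\le\eps_0/(4C_1)$; we fix $\eta$ below. For an integer $m$ write $t_j=jT/m$
and $I_j=[t_{j-1},t_{j+1}]\cap[0,T]$, $0\le j<m$. By tightness and Lemma
\ref{lem:V}(ii), there are $m$ and $\lambda_0$ such that, with probability at least
$1-\alpha$,
\begin{equation}\label{eq:E2}
V_{\lambda_0}(u_0^n)\le\eps_0/4,\qquad
\operatorname{osc}_{I_j}A_n\le\eta\quad\text{for all }j .
\end{equation}

Let $\lambda_1,\dots,\lambda_{m-1}\ge1$ be any deterministic numbers. Stop
$M_n^{\lambda_j}$ on $I_j$ as soon as $A_n$ has increased there by $\eta$ or is at least
$K$. The quadratic variation of the stopped martingale over $I_j$ is at most
$4\min(\eta,a_j)$, where $a_j=\operatorname{osc}_{I_j}(A_n\wedge K)$. By the
Burkholder--Davis--Gundy inequality for fourth moments, its oscillation exceeds
$\eps_0/4$ with probability at most $C\eps_0^{-4}\eta\,\E a_j$. Since
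$\sum_ja_j\le2K$, we can fix $\eta$, depending only on $K,\alpha,d,p$, so that these
probabilities add up to at most $\alpha$. Thus, with probability at least $1-3\alpha$,
we have \eqref{eq:E1}, \eqref{eq:E2} and
\begin{equation}\label{eq:E3}
\operatorname{osc}_{I_j}M_n^{\lambda_j}\le\eps_0/4\quad\text{for all }j .
\end{equation}

We now choose the $\lambda_j$, together with constants $B_j$, recursively. They will be
such that on the event \eqref{eq:E1}--\eqref{eq:E3}
\begin{equation}\label{eq:ind}
\|u^n(t_j)\|_p\le B_j,\qquad V_{\lambda_j}(u^n(\sigma_j))\le\eps_0/4
\quad\text{for some }\sigma_j\in I_j\cap[0,t_j].
\end{equation}
The time $\sigma_j$ may depend on $n$ and $\omega$. For $j=0$ take $B_0=K$ and
$\sigma_0=0$.

Suppose that \eqref{eq:ind} holds for some $j<m$. By \eqref{eq:I1}, \eqref{eq:E2} and
\eqref{eq:E3}, after time $\sigma_j$ the continuous function $V_{\lambda_j}(u^n)$ is at
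most $3\eps_0/4$ on $I_j$ for as long as it has not exceeded $\eps_0$. Hence it is at
most $\eps_0$ on all of $[t_j,t_{j+1}]$. Then \eqref{eq:I2} and \eqref{eq:GN} give
\[
\sup_{[t_j,t_{j+1}]}\|u^n\|_p+\int_{t_j}^{t_{j+1}}\|u^n\|_{p+2}^{p+2}\,dt\le B_{j+1},
\]
where $B_{j+1}$ is determined by $B_j$, $\lambda_j$, $K$, $T$, $d$ and $p$. At some
$\sigma_{j+1}\in[t_j,t_{j+1}]$ we therefore have
$\|u^n(\sigma_{j+1})\|_{p+2}^{p+2}\le mB_{j+1}/T$. Lemma \ref{lem:V}(ii) provides
$\lambda_{j+1}$, determined by $mB_{j+1}/T$, $d$ and $p$, for which \eqref{eq:ind} holds
at $j+1$. After $m$ steps, the quantity in \eqref{eq:apriori} is at most
$B_1+\dots+B_m$ with probability at least $1-3\alpha$. This proves \eqref{eq:apriori}.

\emph{Step 3: convergence.} Apply Lemma \ref{lem:energy} to $\delta=u^n-u^k$. By
\eqref{eq:form} with $\psi=|\delta|^{p/2}$,
\[
C_0\Gamma\le\tfrac12D(\delta)
+C\big(1+\|u^n\|_{p+2}^{p+2}+\|u^k\|_{p+2}^{p+2}\big)\|\delta\|_p^2 .
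\]
Fix $B,\kappa>0$, and let $M$ be the martingale from that lemma. Consider the event on
which
\[
[\dd^n-\dd^k]\le\kappa,\qquad
\int_0^T\big(\|u^n\|_{p+2}^{p+2}+\|u^k\|_{p+2}^{p+2}\big)dt\le B,\qquad
\sup_{[0,T]}|M|\le B .
\]
On this event, for all $t\le T$,
\[
\Psi_\kappa(\delta(t))+\frac12\int_0^t\frac{D(\delta)\,dr}{\kappa^2+\|\delta\|_p^2}
\le C(1+T+B).
\]
Consequently $\sup_t\|\delta\|_p^2+\int_0^TD(\delta)\,dt\le C_{B,T}\kappa^2$. The first
of the three conditions implies $\lb M\rb_T\le1$. By this and \eqref{eq:apriori}, the
lower limit of the probability of the event, as $n,k\to\infty$, tends to $1$ as
$B\to\infty$, uniformly in $\kappa$. Together with \eqref{eq:GN}, this shows that
$(u^n)$ is Cauchy in probability in $C([0,T];\Lp)\cap L^{p+2}((0,T)\times\cO)$.

To control the gradients, let $\chi$ be Lipschitz with compact support, let
$u,\tilde u\in H^1_\loc\cap L^4_\loc$, and let $\delta=u-\tilde u$. Moving the
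derivative off $\tilde u$ as in Lemma \ref{lem:energy}, we get
\begin{multline}\label{eq:loc}
2\big\lb\chi^2\delta,\Delta\delta-(u\cdot\nabla)u+(\tilde u\cdot\nabla)\tilde u\big\rb\\
\le-\|\chi\nabla\delta\|_2^2
+C\int\big(|\nabla\chi|^2+\chi^2|u|^2+\chi^2|\tilde u|^2\big)|\delta|^2 .
\end{multline}
Apply Lemma \ref{lem:ito} to $\Psi(y)=\|\chi y\|_2^2$ and $\delta=u^n-u^k$. Since
$p+2\ge4$, the time integral of the last term in \eqref{eq:loc} tends to zero in
probability. The term with $\hat F$ is at most
$\frac12\|\chi\nabla\delta\|_2^2+C_\chi(\|\hat F\|_p^2+\|\delta\|_p^2)$. The terms with
$\delta(0)$, $\hat f_0$ and $\hat g$, including the martingale, tend to zero in
probability. Hence $\int_0^T\|\chi\nabla\delta\|_2^2\,dt\to0$ in probability.

Thus $u^n$ converges in probability in $\mathcal X$ to an adapted process $u$. In
particular $(u^n\cdot\nabla)u^n\to(u\cdot\nabla)u$ in $L^1(0,T;L^1_\loc)$ in
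probability, and $u$ is a solution.

\emph{Step 4: uniqueness.} Let $u,\tilde u$ be two solutions with the same data. The
forcing cancels in the equation for $\delta=u-\tilde u$, so we may argue pathwise. For
$\chi$ as above, $\chi\delta$ belongs to $L^2(0,T;H^1)\cap L^4((0,T)\times\cO)$. Its time
derivative belongs to the dual space $L^2(0,T;H^{-1})+L^{4/3}((0,T)\times\cO)$. So
$\frac d{dt}\|\chi\delta\|_2^2$ equals the left side of \eqref{eq:loc}. By
\eqref{eq:form} with $\psi=\chi\delta$,
\[
\|\chi\delta(t)\|_2^2\le C\int_0^t\Big(
\big(1+\|u\|_{p+2}^{p+2}+\|\tilde u\|_{p+2}^{p+2}\big)\|\chi\delta\|_2^2
+\big\||\nabla\chi|\,\delta\big\|_2^2\Big)ds .
\]
On $\T^d$ take $\chi=1$. On $\R^d$ take $\chi=(e^{-|x|}-e^{-R})_+$ and let $R\to\infty$,
noting that $|\nabla\chi|\le e^{-|x|}$ and $e^{-|x|}\delta\in L^\infty(0,T;L^2)$. In
both cases Gronwall's lemma gives $\delta=0$.

\emph{Step 5: continuous dependence.} By Steps 3 and 4, the solutions for any sequence
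of regular data converging to $\dd$ converge to the solution for $\dd$. Given admissible
$\dd^n\to\dd$, we can therefore choose regular $\tilde\dd^n$ such that both the data and
the solutions are within $1/n$ of those for $\dd^n$, in metrics for convergence in
probability. Then $\tilde\dd^n\to\dd$, and the claim follows.
\end{proof}

The bounds in this proof depend on $\nu$. This cannot be avoided for a force in
$L^2(0,T;H^{-1,p})$, even in the linear equation. For smoother data we have the
following uniform bound, in which nothing is assumed about the vorticity or the
divergence of the solution.

\begin{proposition}\label{prop:nu}
Let $\cO=\R^d$ and $p>d$. Suppose that the data are admissible and that almost surely
$u_0\in W^{1,p}$, $F=0$, $f_0\in L^1(0,T;W^{2,p})$ and
$g\in L^2(0,T;\gamma(H,W^{2,p}))$. Then the random variables
$\sup_{t\le T}\|u^\nu(t)\|_p$, $0<\nu\le1$, are bounded in probability.
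\end{proposition}

\begin{proof}
Approximate the data by regular data in the stated norms. By Theorem \ref{thm:main}, it
suffices to find a bound which is uniform in $\nu$ and along the approximating sequence.
Write $u=y+z$ as in Lemma \ref{lem:reg}, now with viscosity $\nu$. Apply Lemma
\ref{lem:ito} to $\Psi_1(\partial^\alpha z)$, $|\alpha|\le2$. The viscous term is
nonpositive by \eqref{eq:J}. Hence $Z=\|u_0\|_{W^{1,p}}+\sup_t\|z\|_{W^{2,p}}$ is
uniformly bounded in probability. Since $W^{1,p}\subset L^\infty$, \eqref{eq:max} gives
$\|u\|_\infty\le B$, where $B$ is an increasing function of $Z$ independent of $\nu$.

For $a\in\R^d$ let $\omega_a(x)=\exp(-\sqrt{1+|x-a|^2})$, so that
$|\nabla\omega_a|+|\nabla^2\omega_a|\le C\omega_a$. By \eqref{eq:y}, each component of
$\omega_ay$ solves a scalar parabolic equation with bounded drift. Its zero order
coefficient is bounded by $C(1+B)$, and its source is the corresponding component of
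$-\omega_a(u\cdot\nabla)z$. The maximum principle gives
\[
|y(t,a)|\le C\|\omega_ay(t)\|_\infty\le Ce^{C(1+B)T}
\Big(\|\omega_au_0\|_\infty+B\int_0^T\|\omega_a\nabla z\|_\infty\,ds\Big).
\]
By the Sobolev embedding and Fubini's theorem,
$\int\|\omega_a\psi\|_\infty^p\,da\le C\|\psi\|_{W^{1,p}}^p$. Taking the $L^p$ norm in
$a$ therefore bounds $\|y(t)\|_p$ in terms of $Z$ and $T$.
\end{proof}

\begin{question}
Does Proposition \ref{prop:nu} remain true if $u_0$ belongs only to $\Lp$?
\end{question}

\section{Noise of infinite trace}

Let $\cO=\T^d$ and $f=0$. For noninteger $\beta$, let $C^\beta$ be the closure of the
smooth functions in the Besov space $B^\beta_{\infty,\infty}$. If $\frac12<\beta<1$,
then the product extends continuously from smooth functions, with
\begin{equation}\label{eq:prod}
\|(a\cdot\nabla)b\|_{C^{\beta-1}}\le C\|a\|_{C^\beta}\|b\|_{C^\beta}.
\end{equation}
We also use the heat kernel bound
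$\|e^{t\Delta}\psi\|_{C^{\beta'}}\le Ct^{-(\beta'-\beta)/2}\|\psi\|_{C^\beta}$, valid
for $\beta<\beta'$ and $t\le1$; it holds with the classical space $C^1$ on the left as
well. See \cite[Chapter 2]{BCD} for these estimates. A mild solution is an adapted
process with paths in $C([0,T];C^\beta)$ such that
\begin{equation}\label{eq:mild}
u(t)=z(t)-\int_0^te^{(t-\tau)\Delta}(u\cdot\nabla)u\,d\tau,\qquad
z(t)=e^{t\Delta}u_0+\int_0^te^{(t-\tau)\Delta}g\,dW .
\end{equation}

\begin{theorem}\label{thm:rough}
Let $0\le s<\frac12<\beta<1-s$. Suppose that $g$ is a bounded progressively measurable
process in $\gamma(H,H^{-s,r})$ for every $r\in[2,\infty)$, and that $u_0\in C^\beta$ is
$\mathcal F_0$-measurable. Then \eqref{eq:B} has a unique mild solution on $[0,T]$.
\end{theorem}

For example, let $H=\mathbb L^2$ and $g=(1-\Delta)^{-b/2}$. Condition \eqref{eq:BGN}
means $b>\frac d2+4$, Theorem \ref{thm:main} applies for $b>\frac d2$, and Theorem
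\ref{thm:rough} applies for $b>\frac{d-1}2$. For $b\le\frac{d-1}2$ the process $z$ lies
in no $C^\beta$ with $\beta>\frac12$, so \eqref{eq:prod} no longer defines the nonlinear
term. The proof cuts the noise at a frequency tied to the size of the solution, a device
used by Hairer and Rosati \cite{HR} for the Navier--Stokes equations.

\begin{proof}
For $r>2$ and $\sigma>2/r$, the stochastic convolution has continuous paths in
$H^{1-s-\sigma,r}$; see \cite[Corollary 3.5]{B} and \cite[Theorem 2.1]{BGN}. Taking $r$
large, we get $z\in C([0,T];C^\beta)$. By \eqref{eq:prod} and the contraction principle,
\eqref{eq:mild} has a unique maximal solution. It can cease to exist only if its
$C^\beta$ norm blows up. The difference $y=u-z$ is continuous in $C^1$.

Fix $K$. Since the assertion is local on $\mathcal F_0$, we may suppose that
$\|u_0\|_{C^\beta}<K$. For large $R$, let $\tau$ be the minimum of $T$, the lifetime of
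$u$, the first time at which $\|z\|_{C^\beta}=K$, and the first time at which
$\|u\|_\infty=R$. We work up to time $\tau$. Constants may depend on $K$, $T$, $g$ and
the exponents, but not on $R$.

Splitting $\nabla u=\nabla y+\nabla z$ and using \eqref{eq:prod}, we get
$\|(u\cdot\nabla)u\|_{C^{\beta-1}}\le CR(1+\|y\|_{C^1})$. Recall that $y(0)=0$ and
$\|y\|_\infty\le CR$. Duhamel's formula started at $(t-\theta)_+$, $\theta\le1$, gives
\[
\|y(t)\|_{C^1}\le C\theta^{-1/2}R
+C\theta^{\beta/2}R\Big(1+\sup_{[0,t]}\|y\|_{C^1}\Big).
\]
Taking $\theta$ to be a small multiple of $R^{-2/\beta}$, we obtain
$\|y\|_{C^1}\le CR^3$. So $u$ does not blow up at time $\tau$. It remains to show that
$\mathbb P(\|u(\tau)\|_\infty=R)\to0$ as $R\to\infty$; the theorem then follows on
letting $K\to\infty$.

Put $P=e^{\Delta/R^2}$, $\zeta=z-Pz$ and $v=u-\zeta=y+Pz$. Then
\[
\|\zeta\|_\infty\le CR^{-\beta},\qquad\|\zeta\|_{C^\beta}\le C,\qquad
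\|v\|_\infty\le2R,\qquad\|v\|_{C^1}\le CR^3 .
\]
By \eqref{eq:prod}, $(\zeta\cdot\nabla)\zeta$ is the sum of a bounded function and the
divergence of a bounded function, with bounds independent of $R$. Also
$(v\cdot\nabla)\zeta=\diver(\zeta\otimes v)-\zeta\diver v$. Therefore
\[
dv=\big(\Delta v-(v\cdot\nabla)v+G_0+\diver G\big)\,dt+Pg\,dW,\qquad v(0)=Pu_0,
\]
where $|G_0|\le C(1+R^{-\beta}|\nabla v|)$ and $|G|\le CR^{1-\beta}$. The norm of $P$
from $H^{-s,r}$ to $L^\infty$ is at most $CR^{s+d/r}$. Taking $r$ large, we get
$\sum_k|Pge_k(x)|^2\le CR^{2-2\beta}$ for all $x$.

Let $a=R^{\beta-3/2}$, $\Phi(\xi)=e^{a|\xi|^2}$, and
\[
U=\int\Phi(v),\qquad \mathcal E=\sum_j\int\Phi''(v)\partial_jv\cdot\partial_jv .
\]
For $|\xi|\le2R$ we have $2a\Phi\le\Phi''\le Ca^2R^2\Phi$ as matrices. Apply It\^o's
formula to $U$; this is justified by mollification in $x$, because $v$ is continuous in
$C^1$. The Laplacian contributes $-\mathcal E$ to the drift. The It\^o correction is at
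most $Ca^2R^{4-2\beta}U$. The remaining terms satisfy
\begin{align*}
-\lb\Phi'(v),(v\cdot\nabla)v\rb=\int\Phi(v)\diver v&\le\tfrac13\mathcal E+Ca^{-1}U,\\
\lb\Phi'(v),\diver G\rb&\le\tfrac13\mathcal E+Ca^2R^{4-2\beta}U,\\
\lb\Phi'(v),G_0\rb&\le\tfrac13\mathcal E+C\big(aR+aR^{2-2\beta}\big)U .
\end{align*}
By the choice of $a$, each coefficient of $U$ is at most $CR$. Since $U(0)\le C$, we
conclude that $\E U(\tau)\le Ce^{CR}$. If $\|u(\tau)\|_\infty=R$, then
$|v(\tau)|\ge R/2$ on a ball of radius $R^{-2}/C$. Hence, by Markov's inequality,
\[
\mathbb P\big(\|u(\tau)\|_\infty=R\big)
\le CR^{2d}\exp\big(CR-\tfrac14R^{\beta+1/2}\big).
\]
The right side tends to zero because $\beta>\frac12$.
\end{proof}

\section{Gradient data and the case $p<d$}

Gradient solutions show that the condition $p\ge d$ in Theorem \ref{thm:main} cannot be
relaxed. The use of the Hopf--Cole transformation to prove ill-posedness is well known,
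see Dix \cite{D}.

\begin{proposition}\label{prop:ill}
Let $1\le p<d$ and $f=g=0$. On both $\T^d$ and $\R^d$ there are $u_0^\eps\in C_c^\infty$
such that, as $\eps\to0$, $\|u_0^\eps\|_p\to0$, while the smooth solutions satisfy
$\sup_{t\le T}\|u^\eps(t)\|_p\to\infty$ for every $T>0$.
\end{proposition}

\begin{proof}
Fix $0<b<d/p-1$ and a nonzero smooth function $\eta\ge0$ supported in $\{|x|<1/2\}$. Put
$\theta_0(x)=\exp(\eps^{-b}\eta(x/\eps))$. Then
$u^\eps(t)=-2\nabla\log e^{t\Delta}\theta_0$ solves the equation, and
$\|u_0^\eps\|_p=C\eps^{d/p-1-b}\to0$. The function $\theta_0-1$ is nonnegative and is
supported in $\{|x|\le\eps\}$. Its integral $m_\eps$ tends to infinity. Hence, for each
$t>0$, $m_\eps^{-1}e^{t\Delta}\theta_0$ converges in $C^1_\loc$ to the heat kernel $k_t$
of $\cO$. By Fatou's lemma,
\[
\liminf_{\eps\to0}\|u^\eps(t)\|_p\ge\|2\nabla\log k_t\|_p .
\]
On $\R^d$ we have $-2\nabla\log k_t=x/t$, so the right side is infinite. On $\T^d$ we
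have $-2t\nabla\log k_t(x)\to x$ for $|x|<1/2$ as $t\to0$, so the right side tends to
infinity as $t\to0$.
\end{proof}

\begin{remark}
In particular, the deterministic problem in $L^2(\T^3)$, mentioned as open in
\cite{BDZZ}, is ill posed in the sense of Hadamard. Proposition \ref{prop:ill} rules out
a priori bounds and continuous dependence. It does not decide whether each individual
datum in $\Lp$, $p<d$, admits some weak solution.
\end{remark}

\end{document}
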